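# A Fermi bound on the thermodynamics and entanglement of bosons in the Bose–Hubbard lattice at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ground-state equation of state of the repulsive Bose–Hubbard model bounds its thermodynamics at every temperature. On any finite lattice with unfrustrated hopping, the grand partition function is at most that of a free Fermi gas whose levels are the chemical potentials at which the ground state gains a particle. The bound is an equality for the hard-core chain. It needs no small parameter, spectral gap or truncation of the boson number. It implies that the entropy density is at most $\pi^2T/2$ times a thermal average of the compressibility, and that it is $O(T)$ for almost every chemical potential. Throughout every Mott lobe, the entropy and the deviation of the density from its plateau obey activated bounds set by the full particle or hole gap. The same method bounds the second Rényi entropy of any region by its number statistics. In two dimensions, the ground-state von Neumann entropy of an $L\times L$ square is $O(L^{3/2})$ for almost every chemical potential, including in the superfluid, and $O(L\ln L)$ in the Mott lobes.

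## 1 Introduction

Ultracold atoms in optical lattices allow the thermodynamics and the entanglement of a correlated system to be studied in one sample. Quantum gas microscopes record density profiles and number statistics [1], and the interference of two copies gives the second Rényi entropy [2]. It is natural to ask how far the first kind of measurement constrains the second.

The standard setting is the Bose–Hubbard model (BHM), with its superfluid (SF) and Mott-insulator (MI) ground states and its normal fluid (NF) at finite temperature [3, 4]. Pohl, Ray and Kroha [5] computed its two-dimensional phase diagram by cluster mean-field theory. They extrapolated from clusters of up to nine sites, mostly with at most two bosons per site. They extracted the particle or hole gap $\Delta_{\rm ph}$ from an activated compressibility and took it as the MI–NF crossover temperature $T^*$. They also found the cluster entropy to be enhanced near the quantum critical point (QCP) and at the SF–NF boundary.

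Rigorous results cover less ground. The Mott phase has been controlled at small hopping [6], and the specific heat at high temperature [7]. The thermal area law of Ref. [8] has a coefficient that diverges as $T\to0$. Ground-state area laws are known for gapped bosonic chains [9] and, recently, for gapped two-dimensional systems of bounded local dimension [10]. Neither applies to the superfluid. Brandão and Cramer [11], and Garratt and Abanin [12], bound entanglement by low-temperature thermodynamic data. Those data are an input to their bounds, and we know of no non-perturbative estimate that supplies them for the BHM.

In this paper we prove such an estimate for the full model. The main results are the following.

**(I)** Let $\mu_1\le\mu_2\le\dots$ be the chemical potentials at which the ground-state particle number increases by one. For all temperatures and all repulsive couplings,
$$Z(T,\mu)\le\prod_k\big(1+e^{(\mu-\mu_k)/T}\big).$$
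No smaller bound in terms of the $\mu_k$ is possible (Theorem 3).

**(II)** In every phase, the entropy is bounded by the compressibility. This gives a third law with a linear rate for almost every $\mu$, and activated bounds on the scale $\Delta_{\rm ph}$ in the entire Mott lobe (Theorem 4 and Corollaries 5–7).

**(III)** The purity of any region $A$ is at least $|\langle i^{N_A}\rangle|^2$. The von Neumann entropy of the ground state grows more slowly than the volume by a power of $L$, with no gap assumption (Theorems 8 and 9).

The proof writes two copies of the system as a loop model. Loop representations of this type go back to Tóth, Aizenman and Nachtergaele, and Ueltschi [13]. Counting loops to compare two copies of a graph with its double cover is an idea from the theory of matchings [14], and weighting loops by their monodromy is familiar from double dimers [15]. Those comparisons bound the double cover from above. Here we bound it from below, by the system at an imaginary chemical potential, and then iterate.

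Section 2 introduces the model and proves (I). Section 3 treats the thermodynamic limit, and Sec. 4 treats entanglement. We conclude in Sec. 5. Appendix A covers truncated occupation numbers.

## 2 Model and method

### 2.1 The Bose–Hubbard model

On a finite set $\Lambda$ of sites, let
$$H=-\sum_{r\ne r'}t_{rr'}a_r^\dagger a_{r'}+\sum_r\Big[\frac{U_r}{2}n_r(n_r-1)+v_rn_r\Big],\tag{1}$$
with $t_{rr'}=t_{r'r}\ge0$, $U_r>0$ and $v_r$ real. We set $k_B=1$ and write
$$K=H-\mu N,\qquad Z(T,\mu)={\rm Tr}\,e^{-K/T},\qquad W(T,\mu)=T\ln Z(T,\mu).$$

The inequality $a_r^\dagger a_{r'}+a_{r'}^\dagger a_r\le n_r+n_{r'}$ bounds $H$ below by a sum of on-site terms. Together with the vacuum contribution to $Z$, this gives
$$0\le W(T,\mu)\le C|\Lambda|(1+\mu^2),\tag{2}$$
where $C$ depends only on $T$ and on local bounds for the couplings. In particular, $Z$ is an entire function of $\mu$.

By the Gibbs variational principle, $W$ is jointly convex in $(T,\mu)$. As $T\downarrow0$ it decreases to
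$$W(0,\mu)=\max_N(\mu N-E_N)=\sum_{k\ge1}(\mu-\mu_k)_+ ,\tag{3}$$
where $E_N$ is the lowest energy of $N$ particles. The second equality defines the *steps* $\mu_k$. They are the points where the ground-state particle number jumps, listed with multiplicity.

### 2.2 A two-replica inequality

Let $\rho=e^{-K/T}/Z$. For $A\subseteq\Lambda$, let $\rho_A$ be the reduced state and $N_A$ the number of particles in $A$. These two operators commute.

**Proposition 1.** *For every $A\subseteq\Lambda$ and every real $x$,*
$$\big|{\rm Tr}\,\rho\,e^{(x+i\pi/2)N_A}\big|^2\le{\rm Tr}\big[(\rho_Ae^{xN_A})^2\big].\tag{4}$$

*Proof. Step 1: two copies as one gas.* Regard two copies of the system as one gas of bosons with a color $1$ or $2$. Its $m$-particle sector is the range of the symmetrizer $\Pi$ on $(\mathbb C^\Lambda)^{\otimes m}\otimes(\mathbb C^2)^{\otimes m}$. With $n_r=n_{r1}+n_{r2}$,
$$n_{r1}(n_{r1}-1)+n_{r2}(n_{r2}-1)=n_r(n_r-1)-2n_{r1}n_{r2}.$$
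The product $n_{r1}n_{r2}$ counts the pairs of particles on site $r$ that have different colors.

When two particles share a site, a symmetric wave function is symmetric in their colors. On symmetric color states, the projector onto different colors equals $B/2$, where
$$B=(|12\rangle+|21\rangle)(\langle12|+\langle21|).$$
Hence $K\otimes1+1\otimes K$ is the restriction to the range of $\Pi$ of
$$\tilde K=h\otimes1-\frac12\sum_{k<l}\sum_rU_r\,\chi_k^r\chi_l^r\otimes B_{kl}.\tag{5}$$
Here $\chi_k^r$ projects particle $k$ onto site $r$, and $h$ is the $m$-particle form of $K$, acting on positions only. The operator $\tilde K$ commutes with $\Pi$. The off-diagonal entries of $-h$ are nonnegative.

*Step 2: positivity.* A *diagram* is a pairing of the $m$ incoming and $m$ outgoing color indices. Call a pair a *U-turn* if both of its indices lie on the same side. The diagram defines an operator $D$ on $(\mathbb C^2)^{\otimes m}$. Its matrix element is $1$ if the colors differ on every U-turn and agree on every other pair, and $0$ otherwise. Permutations and the operators $B_{kl}$ are diagrams.

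When two diagrams are concatenated, the color along a strand changes exactly when its direction reverses. Their product is therefore a diagram, multiplied by $2$ for each closed loop.

Let $\mathcal C$ be the cone of operators $\sum_DY_D\otimes D$ in which each $Y_D$ has nonnegative entries in the position basis. This cone is closed under sums and products. It is finitely generated, so it is also closed under limits. It contains $\Pi$, and by Eq. (5) it contains $c-\tilde K$ for large $c$. Expanding the exponential gives
$$e^{-\tilde K/T}\Pi=\sum_DY_D\otimes D\in\mathcal C .$$

*Step 3: two insertions.* For a $2\times2$ matrix $g$, let $G(g)$ apply $g$ to the color of every particle located in $A$. It commutes with $\Pi$ and is diagonal in the positions $\mathbf r=(r_1,\dots,r_m)$. Thus
$${\rm Tr}\big[G(g)\,e^{-K/T}\otimes e^{-K/T}\big]=\sum_m\sum_{D,\mathbf r}Y_D(\mathbf r,\mathbf r)\,{\rm tr}(g_{\mathbf r}D),\tag{6}$$
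where $g_{\mathbf r}$ applies $g$ to each particle $k$ with $r_k\in A$. We compare two choices,
$$g^{\rm s}=e^x\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad g^{\rm p}=e^x\begin{pmatrix}i&0\\0&-i\end{pmatrix}.$$
The first swaps the two copies of $A$, and Eq. (6) becomes $Z^2$ times the right side of Eq. (4). The second gives $Z^2$ times the left side. By Eq. (2), the sum over $m$ converges absolutely in both cases.

The color trace closes $D$ into loops, with one mark for each inserted $g$, and it factorizes over the loops. Every loop has an even number of U-turns. Consider a loop with $p$ marks.

- For $g^{\rm s}$, each mark flips the color. The loop has weight $2e^{px}$ if $p$ is even, and $0$ if $p$ is odd.
- For $g^{\rm p}$, the loop has two colorings, which are exchanged by $1\leftrightarrow2$. Its weight is $e^{px}(i^w+i^{-w})$, where $w$ is the number of marks of color 1 minus the number of color 2. Since $w\equiv p \pmod 2$, this is $\pm2e^{px}$ if $p$ is even, and $0$ if $p$ is odd.

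Therefore $|{\rm tr}(g^{\rm p}_{\mathbf r}D)|\le{\rm tr}(g^{\rm s}_{\mathbf r}D)$. The coefficients $Y_D(\mathbf r,\mathbf r)$ are nonnegative, so Eq. (4) follows. ∎

For $A=\Lambda$ and $x=0$, the proposition reads
$$|Z(T,\mu\pm i\pi T/2)|^2\le Z(T/2,\mu).\tag{7}$$
For free fermions this is an equality, because $|1+iz|^2=1+z^2$ for each level with real Boltzmann factor $z$.

### 2.3 The Fermi bound

To return to real $\mu$ we use the Poisson inequality for a strip. Let $X$ be a random variable with density $1/(\pi\cosh x)$. It satisfies
$$\mathbb E\,e^{iqX}=\frac1{\cosh(\pi q/2)},\qquad \mathbb E X^2=\frac{\pi^2}{4},\qquad \mathbb P(X>x)=\frac2\pi\arctan e^{-x}.$$

**Lemma 2.** *Let $F$ be entire, with $\ln|F(x+iy)|\le C(1+x^2)$ for $|y|\le\pi/2$. Let $u$ be continuous, with $|u(x)|\le C(1+x^2)$ and $\ln|F(x\pm i\pi/2)|\le u(x)$. Then $\ln|F(0)|\le\mathbb E\,u(X)$.*

*Proof.* Let $\tilde u$ be the harmonic extension of $u$ from both edges into the strip. It grows at most quadratically. The harmonic measure of each edge, seen from $0$, is $dx/(2\pi\cosh x)$, so $\tilde u(0)=\mathbb E\,u(X)$.

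For $\epsilon>0$, the function $\ln|F|-\tilde u-\epsilon\cosh(x/2)\cos(y/2)$ is subharmonic. It is nonpositive on the edges and tends to $-\infty$ as $|x|\to\infty$. Apply the maximum principle and let $\epsilon\to0$. ∎

Let $\Xi$ be the symmetric random variable whose tail is the Fermi function,
$$\mathbb P(\Xi>y)=f(y)=\frac1{e^y+1}.$$

**Theorem 3 (Fermi bound).** *For the Hamiltonian (1), all $T>0$ and all real $\mu$,*
$$W(T,\mu)\le\mathbb E\,W(T/2,\mu+TX),\tag{8}$$
$$W(T,\mu)\le\mathbb E\,W(0,\mu+T\Xi)=T\sum_k\ln\big(1+e^{(\mu-\mu_k)/T}\big).\tag{9}$$

*Proof.* Apply Lemma 2 with $F(z)=Z(T,\mu+Tz)$ and $u(x)=\frac12\ln Z(T/2,\mu+Tx)$. The boundary inequality is Eq. (7). The growth conditions follow from Eq. (2) and $|F(x+iy)|\le F(x)$. Multiplying the conclusion by $T$ gives Eq. (8).

Iterating Eq. (8) with independent copies $X_j$ of $X$ gives
$$W(T,\mu)\le\mathbb E\,W(2^{-m}T,\mu+T\Xi_m),\qquad \Xi_m=\sum_{j=0}^{m-1}2^{-j}X_j .$$
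The series converges in mean square. Its limit has characteristic function
$$\prod_{j\ge0}\frac1{\cosh(\pi q/2^{j+1})}=\frac{\pi q}{\sinh\pi q},$$
which is that of $\Xi$.

The remainder $\Xi-\Xi_m$ is centered and independent of $\Xi_m$. Since $W$ is convex in $\mu$, Jensen's inequality allows us to replace $\Xi_m$ by $\Xi$. As $m\to\infty$, the integrand decreases to $W(0,\mu+T\Xi)$, and by Eq. (2) it is integrable. This proves the inequality in Eq. (9). The equality follows from Eq. (3) and $\mathbb E(a+T\Xi)_+=T\ln(1+e^{a/T})$. ∎

*Sharpness.* The theorem also holds for hard-core bosons (Appendix A). On an open chain, the Jordan–Wigner transformation maps these to free fermions with levels $\mu_k$, so Eq. (9) is an equality for all $T$ and $\mu$. Every finite list of steps arises in this way, for example from $t=0$ and $v_k=\mu_k$. The Fermi product is thus the largest partition function compatible with a given finite list of steps.

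*The sign of the hopping matters.* Take hard-core bosons on a triangle with $t_{rr'}=-1$ and $v_r=0$. The steps are $-1,0,1$, but the one-particle ground state is doubly degenerate. At $\mu=-1/2$, the ratio of $Z$ to the Fermi product tends to $2$ as $T\to0$.

## 3 Finite temperature behavior across the phase diagram

We now take $\mathbb Z^d$ with nearest-neighbor hopping $t\ge0$, repulsion $U>0$ and $v_r=0$. The square lattice is the case $d=2$.

Let $W_L$ refer to a cube of side $L$ with open boundaries. In a product of number-conserving states, the hopping between the factors has zero expectation. The variational principle therefore makes $W$ superadditive. By Eq. (2), the pressure
$$P(T,\mu)=\lim_{L\to\infty}L^{-d}W_L(T,\mu)=\sup_LL^{-d}W_L(T,\mu)\tag{10}$$
exists for all $T\ge0$, and it is convex.

The entropy density is $s=\partial_TP$ and the particle density is $n=\partial_\mu P$. All statements below hold for either one-sided derivative. We write $P_0$ and $n_0$ for the values at $T=0$. By compressibility we mean $\partial n/\partial\mu$, without the factor $1/n^2$ used in Ref. [5].

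In a state of mean density $\bar n$, the expectation of $K$ per site is at least $\frac U2\bar n(\bar n-1)-(\mu+2dt)\bar n$. In the vacuum it is zero. Hence the density of any ground state, and therefore $n_0(\mu)$, is at most
$$n_*(\mu)=1+\frac{2(\mu+2dt)_+}{U}.\tag{11}$$

Define
$$\delta n(y)=n_0(\mu+y)-n_0(\mu-y),\qquad Q(T,\mu)=\int_0^\infty\delta n(y)\,f(y/T)\,dy .\tag{12}$$
The function $Q$ depends only on the ground-state density.

**Theorem 4.** *For all $\mu$ and all $0<T<T'$,*
$$0\le P(T,\mu)-P_0(\mu)\le Q(T,\mu),\qquad s(T,\mu)\le\frac{Q(T',\mu)}{T'-T}.\tag{13}$$

*Proof.* By Eq. (10), $W_L(0,\cdot)\le L^dP_0$. Equation (9) therefore gives $P(T,\mu)\le\mathbb E\,P_0(\mu+T\Xi)$. Integration by parts shows that the right side equals $P_0(\mu)+Q(T,\mu)$. The lower bound holds because $P$ increases with $T$. Finally, convexity gives $(T'-T)\,s\le P(T',\mu)-P(T,\mu)$, which is at most $Q(T',\mu)$. ∎

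### 3.1 Entropy and compressibility

The first consequence involves only quantities at a single temperature.

**Corollary 5.** *For all $T>0$ and all $\mu$,*
$$s(T,\mu)\le\frac{\pi^2}{2}\,T\,\bar\kappa,\qquad \bar\kappa=\int_0^\infty\frac{n(T,\mu+y)-n(T,\mu-y)}{2y}\,\omega(y)\,dy,\tag{14}$$
*where $\omega(y)=8y\arctan(e^{-y/2T})/(\pi^3T^2)$ is a probability density.*

*Proof.* Use convexity in $T$, and then Eq. (8) at temperature $2T$ together with Eq. (10):
$$Ts\le P(2T,\mu)-P(T,\mu)\le\mathbb E\,P(T,\mu+2TX)-P(T,\mu).$$
Integration by parts turns the right side into
$$\int_0^\infty\big[n(T,\mu+y)-n(T,\mu-y)\big]\,\mathbb P(2TX>y)\,dy .$$
It remains to note that $2y\,\mathbb P(2TX>y)=\frac{\pi^2T^2}{2}\,\omega(y)$ and that this function has integral $\frac12\mathbb E(2TX)^2=\pi^2T^2/2$. ∎

Entropy can therefore accumulate only where the system is compressible within a thermal window of $\mu$. This constraint holds on both sides of the SF–NF boundary and at the boundary itself.

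At low temperature the bound can be stated in terms of the ground state. Put
$$\kappa_*(\mu)=\sup_{y>0}\frac{\delta n(y)}{2y}.$$
By Eq. (11), $\kappa_*$ is finite wherever $n_0$ is differentiable. Since $n_0$ is monotone, this includes almost every $\mu$.

**Corollary 6 (third law).** *For all $T>0$,*
$$P-P_0\le\frac{\pi^2}{6}\kappa_*T^2,\qquad s\le\frac{2\pi^2}{3}\kappa_*T .\tag{15}$$
*If $\kappa_0=n_0'(\mu)$ exists, $\kappa_*$ may be replaced by $\kappa_0+o(1)$ as $T\to0$.*

*Proof.* Insert $\delta n\le2\kappa_*y$ and $\int_0^\infty yf(y)\,dy=\pi^2/12$ into Eq. (13), with $T'=2T$. For the last statement, rescale $y$ by $T$ in Eq. (12) and use dominated convergence. ∎

In particular, if $s\sim\gamma T$ as $T\to0$, then $\gamma\le\pi^2\kappa_0/3$. The right side is the Sommerfeld coefficient of a Fermi gas with the same compressibility.

### 3.2 Activated behavior in the Mott lobes

A Mott lobe is a region in which $n_0$ does not depend on $\mu$. As in Ref. [5], the gap $\Delta=\Delta_{\rm ph}$ can be read off as the distance in $\mu$ to the nearer boundary of the lobe. We take this as its definition.

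**Corollary 7.** *Suppose that $n_0$ is constant on $(\mu-\Delta,\mu+\Delta)$, and put $b=n_*(\mu)+4\Delta/U$. For $T\le\Delta/2$,*
$$P-P_0\le b\,T\,e^{-\Delta/T},\qquad |n-n_0|\le b\,e^{1-\Delta/T},\qquad s\le b\,\frac{\Delta}{T}\,e^{1-\Delta/T}.\tag{16}$$

*Proof.* We have $\delta n(y)=0$ for $y<\Delta$, and $\delta n(y)\le n_*(\mu)+2y/U$ for all $y$. Since $f(y)\le e^{-y}$,
$$Q(\theta,\mu)\le b\,\theta\,e^{-\Delta/\theta}\qquad(0<\theta\le\Delta).\tag{17}$$
This gives the first bound. For the third, use Eq. (13) with $1/T'=1/T-1/\Delta$. Then $T'\le\Delta$ and $T'/(T'-T)=\Delta/T$.

For the second bound, use convexity in $\mu$ and the linearity of $P_0$ on the plateau:
$$\pm(n-n_0)\le\frac{P(T,\mu\pm T)-P(T,\mu)}{T}\mp n_0\le\frac{Q(T,\mu\pm T)}{T}.$$
Equation (17) applies at $\mu\pm T$ with $\Delta-T$ in place of $\Delta$, and the corresponding constant is at most $b$. ∎

The constant $b$ stays bounded as the gap closes, so these estimates hold uniformly up to the lobe boundary and the tip. The density bound also shows that the compressibility, averaged over a window of width $T$, is activated. This proves one half of the identification $T^*=\Delta_{\rm ph}$ in Ref. [5]: the plateau cannot melt on a lower energy scale. The exponent is attained at $t=0$. We do not prove a matching lower bound for $t>0$.

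### 3.3 The quantum critical point, at and away from particle-hole symmetry

Suppose that $\delta n(y)=O(y^a)$ as $y\to0$, with $a>0$. Equations (11)–(13) then give
$$P-P_0=O(T^{a+1}),\qquad s=O(T^a).\tag{18}$$
The thermal exponent is thus at least as large as the exponent of the ground-state density.

Scaling theory [3] predicts that both exponents equal $d/z$. In two dimensions this is $1$ at a generic transition, with a logarithmic correction in the density, and $2$ at the particle-hole symmetric tip. We do not prove these values. If they are correct, Eq. (13) gives the exact power of $T$ in both universality classes, up to that logarithm.

## 4 Entanglement entropy

### 4.1 Rényi entropy from number statistics

Let $p_N$ be the probability of finding $N$ particles in $A$. Write
$$S_2=-\ln{\rm Tr}\,\rho_A^2,\qquad \Gamma(x)=\ln\big\langle e^{x(N_A-\langle N_A\rangle)}\big\rangle .$$

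**Theorem 8.** *For any Hamiltonian (1), any region $A$, and the Gibbs state at any temperature or its limit as $T\downarrow0$,*
$$-\ln\sum_Np_N^2\;\le\;S_2\;\le\;-2\ln\Big|\sum_Np_N\,i^N\Big|,\qquad S_2\le2\,\mathbb E\,\Gamma(2X).\tag{19}$$

*Proof.* Equation (4) survives the limit $T\downarrow0$, because $e^{xN}\rho$ converges in trace norm for every $x$. The lower bound is the standard one, and it follows from the block structure of $\rho_A$. The first upper bound is Eq. (4) at $x=0$.

For the second upper bound, put $\delta N=N_A-\langle N_A\rangle$ and
$$F(z)=\langle e^{z\,\delta N}\rangle,\qquad \phi(x)=\ln{\rm Tr}\big[(\rho_Ae^{x\,\delta N})^2\big].$$
The function $\phi$ is convex, with $\phi(0)=-S_2$ and $\phi\le2\Gamma$. Equation (4) gives
$$\ln|F(x\pm i\pi/2)|\le\tfrac12\phi(x)\le\tfrac14\big[\phi(0)+\phi(2x)\big]\le-\tfrac14S_2+\tfrac12\Gamma(2x).$$
The growth conditions of Lemma 2 follow from Eq. (2) for $T>0$, and from the boundedness of $N$ in the ground space for $T=0$. Since $F(0)=1$, the lemma gives the claim. ∎

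For Gaussian number statistics, the last bound is $\pi^2\,{\rm Var}(N_A)$. It remains useful when $\langle i^{N_A}\rangle$ happens to vanish.

For free fermions, number statistics determine the entropies exactly [16], and the first upper bound is an equality. Two-sided bounds in terms of $\sum_Np_N^2$ are also known in that case [17]. Exact relations of this kind fail in interacting systems [16]. Theorem 8 shows that an inequality survives for the BHM at any interaction strength. All the bounds in Eq. (19) can be evaluated from number-resolved images of a single copy.

### 4.2 Von Neumann entropy of the ground state

We return to the uniform model of Sec. 3, now on a torus of side $M\ge3$. The passage from thermodynamics to entanglement follows Brandão and Cramer [11]. Theorem 4 supplies the thermodynamic estimate that they had to assume.

**Theorem 9.** *Take a translation-invariant ground state of $K$ on the torus, and let $A$ be a cube of side $L<M$. With $J=4dt\,n_*(\mu)$,*
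$$S(\rho_A)\le\inf_{\theta>0}\frac{J\,L^{d-1}+Q(\theta,\mu)\,L^d}{\theta}.\tag{20}$$
*Whenever $\kappa_*(\mu)$ is finite, and hence for almost every $\mu$,*
$$S(\rho_A)\le\pi\sqrt{2J\kappa_*/3}\;L^{d-1/2}.\tag{21}$$
*Inside a Mott lobe, for $L\ge3$,*
$$S(\rho_A)\le\Big(b+\frac{J\ln L}{\Delta}\Big)L^{d-1}.\tag{22}$$

*Proof.* Let $e_M$ be the lowest eigenvalue of $K$ per site, and let $K_A$ be the operator $K$ of the open cube $A$. This cube has $dL^{d-1}$ fewer bonds than its share of the torus. By Eq. (11), each bond has energy at least $-2t\,n_*$. Hence
$$\langle K_A\rangle\le L^de_M+\tfrac12JL^{d-1}.\tag{23}$$

Next we bound $e_M$. An open cube of side $M$ has a ground state with nonnegative amplitudes in the occupation basis. In that state, the bonds that close the torus have nonpositive energy. Thus $e_M\le-M^{-d}W_M(0,\mu)$.

Now apply Eq. (23) to a cube of side $M$ inside a larger torus, and let the side of that torus tend to infinity. Using the preceding inequality for the larger torus, we obtain
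$$-W_M(0,\mu)\le-M^dP_0+\tfrac12JM^{d-1}.$$
It follows that $e_M\le-P_0+J/2M$. Since $L<M$, Eq. (23) becomes $\langle K_A\rangle\le-L^dP_0+JL^{d-1}$.

The variational principle at temperature $\theta$, followed by Eqs. (10) and (13), gives
$$\theta\,S(\rho_A)\le\langle K_A\rangle+W_L(\theta,\mu)\le JL^{d-1}+L^dQ(\theta,\mu).$$
This is Eq. (20). Equation (21) follows by inserting $Q\le\pi^2\kappa_*\theta^2/6$ and optimizing over $\theta$. Equation (22) follows from Eq. (17) with $\theta=\Delta/\ln L$. ∎

Equation (21) assumes neither a gap nor any knowledge of the phase. Numerical and semiclassical studies indicate a strict area law in two dimensions [18], so we do not expect Eqs. (21) and (22) to be optimal.

## 5 Summary and conclusion

The thermal pressure of the repulsive BHM is at most that of a free Fermi gas with the same ground-state equation of state. The proof compares two ways of gluing a pair of replicas, which relates temperature $T$ to temperature $T/2$. Iterating this comparison produces the Fermi function.

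The bound holds for the infinite lattice, at all couplings and with unrestricted occupation numbers. It limits the entropy by the compressibility in every phase, and it gives activated bounds throughout the Mott lobes. It also supplies the missing input for entanglement bounds in the gapless phase. Equations (14) and (19) could be tested with a quantum gas microscope.

Several questions remain open. Our thermodynamic estimates are upper bounds, and they do not locate the SF–NF transition line. The linear third law and Eq. (21) are proved for almost every $\mu$, and extending them requires quantitative regularity of $n_0$. A strict area law in the superfluid is not established here.

## Appendix A: Truncated boson number states

Proposition 1 and Theorem 3 also hold when the occupation numbers are restricted to $n_r\le1$ or to $n_r\le2$. The second case is the truncation used in Ref. [5].

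Let $R$ be the projector that imposes the restriction. In each particle-number sector,
$$e^{-RKR/T}R=\lim_{j\to\infty}\big(Re^{-K/jT}R\big)^j .$$
It therefore suffices to show that $R\otimes R$ agrees, on the range of $\Pi$, with an element of $\mathcal C$ that commutes with $\Pi$.

The operator $R\otimes R$ is a product over sites. On a site with color occupations $n_1$ and $n_2$, its factor is as follows.

| $n_1+n_2$ | truncation at 1 | truncation at 2 |
|---|---|---|
| $0,1$ | $1$ | $1$ |
| $2$ | $n_1n_2$ | $1$ |
| $3$ | $0$ | $n_1n_2/2$ |
| $4$ | $0$ | $n_1n_2(n_1-1)(n_2-1)/4$ |
| $\ge5$ | $0$ | $0$ |

The total $n_1+n_2$ depends on the positions only. The product $n_1n_2$ counts pairs of particles with different colors, and $n_1n_2(n_1-1)(n_2-1)$ counts ordered choices of two disjoint such pairs. As in Step 1, the indicator of each pair can be replaced by $B/2$. Every factor therefore lies in $\mathcal C$ and commutes with $\Pi$. The remaining steps are unchanged.

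## References

1. W. S. Bakr et al., Nature **462**, 74 (2009); J. F. Sherson et al., Nature **467**, 68 (2010).
2. R. Islam et al., Nature **528**, 77 (2015).
3. M. P. A. Fisher, P. B. Weichman, G. Grinstein and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).
4. B. Capogrosso-Sansone, Ş. G. Söyler, N. Prokof'ev and B. Svistunov, Phys. Rev. A **77**, 015602 (2008).
5. U. Pohl, S. Ray and J. Kroha, arXiv:2106.14860.
6. R. Fernández, J. Fröhlich and D. Ueltschi, arXiv:math-ph/0509060.
7. X.-H. Tong, T. Kuwahara and Z. Gong, arXiv:2411.10759.
8. M. Lemm and O. Siebert, arXiv:2207.07760.
9. D. Kim and T. Kuwahara, arXiv:2411.02157.
10. OpenAI, *A two-dimensional area law from a global spectral gap*, preprint (2026), github.com/openai/math.
11. F. G. S. L. Brandão and M. Cramer, arXiv:1409.5946.
12. S. J. Garratt and D. A. Abanin, arXiv:2604.14143.
13. B. Tóth, Lett. Math. Phys. **28**, 75 (1993); M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994); D. Ueltschi, J. Math. Phys. **54**, 083301 (2013).
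14. P. Csikvári, J. Eur. Math. Soc. **19**, 1811 (2017); M. Lelarge, arXiv:1507.04739.
15. R. Kenyon, Commun. Math. Phys. **326**, 477 (2014).
16. I. Klich and L. Levitov, Phys. Rev. Lett. **102**, 100502 (2009); H. F. Song et al., arXiv:1109.1001.
17. M. Kiefer-Emmanouilidis, R. Unanyan, J. Sirker and M. Fleischhauer, arXiv:2003.03112.
18. V. Alba, M. Haque and A. M. Läuchli, arXiv:1212.5634; I. Frérot and T. Roscilde, arXiv:1512.00805.
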